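# The Huber–Kings theorem via Stokes' formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huber and Kings proved that Soulé's regulator of a $p$-adic field is the Bloch–Kato exponential of the $p$-adic Borel regulator. We give a short proof that uses no syntomic cohomology, no $p$-adic comparison map, no rigid geometry and none of Lazard's theory. Given a cycle, we write the period that computes the exponential as an integral of $\operatorname{Tr}F^n$. Stokes' formula shows that this period lifts the Borel regulator.

## 1. Introduction

Let $p$ be any prime, $K/\mathbb Q_p$ any finite extension, and $R$ its ring of integers. The Soulé regulator $r_p$, the $p$-adic Borel regulator $b_p$ and the exponential $\exp_{\rm BK}$ are recalled in §2.

**Theorem** (Huber–Kings [HK, Theorem 1.3.2]). *For every $n\ge1$,*
$$r_p=\exp_{\rm BK}\circ\, b_p\;:\;K_{2n-1}(R)\longrightarrow H^1(K,\mathbb Q_p(n)).$$
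*More precisely, the equality holds on $H_{2n-1}(GL_N(R),\mathbb Z)$ for every $N$.*

### Previous proofs

I know of two.

- Huber and Kings pass through rigid syntomic cohomology of dagger spaces. They compare the syntomic Chern class with $b_p$ by Beilinson's Weil algebra method and Lazard's theory of analytic groups.
- Tamme [T1, T2] compares both $b_p$ and the syntomic regulator with Karoubi's relative Chern character. His result extends to smooth projective $R$-schemes, which are not treated here.

Both proofs reach étale cohomology by quoting the map from syntomic to étale cohomology, with its compatibility with Chern classes and with $\exp_{\rm BK}$ ([Be, 9.10, 9.11], resting on [N1]).

### What is new

The contribution is a direct proof of the full theorem, with the exact constant. It removes the syntomic theory and its comparison map, and it uses no result of the papers just cited. Besides textbook topology and the basic properties of the objects in §2, it uses three classical facts, none of which concerns regulators or periods.

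**(A)** (Suslin [Su, §4].) The map from the classifying space of the discrete group $GL(\mathbb C)$ to $BU$ is an isomorphism on homology with finite coefficients.

**(B)** (Quillen [Q1, Q2].) For a $p$-adic field $L$ with residue field $k$ there is a long exact sequence $K_i(k)\to K_i(\mathcal O_L)\to K_i(L)\to K_{i-1}(k)$. For $i\geq1$, the group $K_i(k)$ is finite of order prime to $p$.

**(C)** ([Se, §3].) Two representations of the algebraic group $GL_N$ over $\mathbb F_p$ with the same formal character have the same composition factors.

### The idea

Let $z$ be a $(2n-1)$-cycle of the group $1+pM_N(R)$. By (A), it bounds a $p$-adically convergent chain $w$ of $GL(\mathcal O_{\bar K})$. Modulo $p$, the chain $w$ is a cycle. We lift this cycle to Fontaine's ring, allowing the matrices to vary over each simplex, and put $\Pi=-\int\operatorname{Tr}F^n$, where $F$ is the curvature.

Then $\varphi\Pi=p^n\Pi$. Up to the common factor $(-1)^{n-1}n$, the element $\Pi$ lifts $b_p(z)$, and the cocycle $\sigma\Pi-\Pi$ represents $r_p(z)$. By the definition of $\exp_{\rm BK}$, this is the theorem.

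### Credit for ideas

For $n=1$ this is the classical argument with $\Pi=\log[u^\flat]$; compare [BK, 3.10.1]. Simplicial Chern–Weil theory is due to Dupont [D] and Karoubi [Ka], and rescaled simplices appear in Cartan's integral de Rham theory [Ca]. The cocycle $f_n$ of §3 is Hamida's [Ha], and Tamme [T1] identified it with $b_p$. Lemma 5(b) adapts the fact that Frobenius is the Adams operation $\psi^p$ [Kr]. Nizioł [N2] used Suslin's theorem and the Bott element in $p$-adic Hodge theory. The class $S_n$ of §4 is an elementary analogue of the crystalline trace that [AMMN] constructs from topological cyclic homology.

## 2. The three maps

Let $\mathcal O$ be the ring of integers of $\bar K$, let $G_K=\operatorname{Gal}(\bar K/K)$, and let $GL=\bigcup_N GL_N$.

For a group $G$ put $B_qG=G\backslash G^{q+1}$. We identify this with $G^q$ by $(a_1,\dots,a_q)\mapsto(1,a_1,a_1a_2,\dots)$. We write $C_*$ for the normalized integral chains of a simplicial set or of a discrete group. The coboundary is $\partial^*f=f\circ\partial$.

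Let $\widehat C_*$ be the $p$-adic completion of $C_*$, and $\widehat H_*$ its homology. Modulo $p^m$, a completed chain of $GL$ is finite and so lies in some $GL_N$. For any torsion-free complex $C$,
$$H_q(C/p)=0\quad\Longrightarrow\quad H_q(\widehat C)=0. \tag{1}$$
Indeed, a cycle can be written as $\partial w_0+pz_1$, where $z_1$ is again a cycle, and one iterates.

### 2.1. Soulé's regulator

The universal Chern classes $c_i\in\varprojlim_m H^{2i}_{\text{ét}}(B_\bullet GL_{N,K},\mu_{p^m}^{\otimes i})$ have the following properties.

- They are compatible with increasing $N$.
- For $N=1$, the class $c_1$ is the Kummer boundary of $\mathrm{id}\in H^1(B_\bullet\mathbb G_m,\mathbb G_m)$.
- On the diagonal torus, $c_i$ is the $i$-th elementary symmetric function of the classes $c_1$ of the coordinates.

The simplicial $G_K$-set $BGL_N(\mathcal O)$ is a simplicial étale $K$-scheme mapping to $B_\bullet GL_{N,K}$. Its étale cohomology is computed by the double complex of locally constant maps
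$$G_K^{\,j}\times B_qGL_N(\mathcal O)\to\mu_{p^m}^{\otimes n},$$
normalized in $q$, with differential $d_{\rm Gal}+(-1)^j\partial^*$.

Let $c$ be an integer polynomial in the $c_i$, homogeneous of degree $2n$. Modulo $p^m$, its pullback is represented by a cocycle $(c^0,c^1,\dots)$, where $c^j$ has Galois degree $j$. We extract two things from it.

- The components $c^0$ define a $\mathbb Z_p$-linear map $c^{\rm geo}:\widehat H_{2n}(GL(\mathcal O))\to\mathbb Z_p(n)$.
- For a $q$-cycle $z$ of $GL_N(R)$, the cocycles $c^{2n-q}(\,\cdot\,;z)$ define the slant product $c/z\in H^{2n-q}(K,\mathbb Z_p(n))=\varprojlim_m H^{2n-q}(K,\mu_{p^m}^{\otimes n})$.

Soulé's regulator is $r_p(z)=c_n/z$ for $q=2n-1$. On $K$-theory one composes with the Hurewicz map. With these sign conventions, $r_p$ is the Kummer map for $n=1$, as in [HK].

Let $s_n$ be the Newton polynomial in the $c_i$. On the torus it is the sum of the classes $c_1^n$ of the coordinates.

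**Lemma 1.** *Let $z\in C_{2n-1}(GL_N(R))$ and $w\in\widehat C_{2n}(GL(\mathcal O))$ satisfy $\partial w=z$. Then $\sigma\mapsto s_n^{\rm geo}(w-\sigma w)$ represents $(-1)^{n-1}n\,r_p(z)$ in $H^1(K,\mathbb Q_p(n))$.*

*Proof.* Put $c=s_n$ and work modulo $p^m$. The cocycle condition gives $\partial^*c^1=d_{\rm Gal}c^0$. Evaluate it on $(\sigma;\sigma w)$. Since $\partial(\sigma w)=z$,
$$c^1(\sigma;z)=\sigma\bigl(c^0(w)\bigr)-c^0(\sigma w)=c^0(w-\sigma w)+(\sigma-1)\bigl(c^0(w)\bigr).$$
So the stated cocycle represents $s_n/z$.

By Newton's formula, $s_n-(-1)^{n-1}n\,c_n$ is a sum of products $c'c''$ of classes of positive degree. By Künneth, a nonzero multiple of the diagonal image of $[z]$ is a sum of cross products $z'\times z''$. The same multiple of $(c'c'')/z$ is $\sum\pm(c'/z')\cup(c''/z'')$. In each term the two Galois degrees add up to $1$, so one of them is at most $0$. That factor vanishes, because $H^0(K,\mathbb Z_p(i))=0$ for $i>0$. ∎

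### 2.2. The exponential

Let $\theta:A_{\inf}\to\mathcal O_{\mathbb C_p}$ be Fontaine's map and $\xi$ a generator of its kernel. Let $A_{\max}$ be the $p$-adic completion of $A_{\inf}[\xi/p]$. It carries actions of $G_K$ and $\varphi$, and [Co, §III.2]
$$\varphi(A_{\max})\subset A_{\rm cris}\subset A_{\max}\subset B_{\rm dR}^+ .$$
The map from $A_{\max}$ to the Banach algebra $B_{\rm dR}^+/\mathrm{Fil}^n$ is continuous. Fix a generator $\varepsilon=(\zeta_{p^m})_m$ of $\mathbb Z_p(1)$. Put $t=\log[\varepsilon]$ and identify $\mathbb Z_p(n)$ with $\mathbb Z_pt^n\subset A_{\max}$.

The map $\exp_{\rm BK}:K\to H^1(K,\mathbb Q_p(n))$ is the connecting map of the sequence [BK, 1.17]
$$0\to\mathbb Q_pt^n\to B_{\rm cris}^{\varphi=p^n}\oplus\mathrm{Fil}^nB_{\rm dR}\xrightarrow{(u,v)\mapsto u-v}B_{\rm dR}\to0 .$$
An element $\Pi\in A_{\max}[1/p]$ with $\varphi\Pi=p^n\Pi$ lies in $B_{\rm cris}$. So for $a\in K$,
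$$\varphi\Pi=p^n\Pi,\quad \Pi\equiv a \bmod \mathrm{Fil}^n\quad\Longrightarrow\quad \exp_{\rm BK}(a)=[\sigma\mapsto\sigma\Pi-\Pi]. \tag{2}$$

### 2.3. The $p$-adic Borel regulator

Let $\mathfrak g=M_N(K)$, and view $\bigwedge^*\mathfrak g^\vee$ as the complex of left-invariant forms on $GL_N$. The primitive cocycle of [HK, Definition 0.4.5] is
$$p_n=\kappa_n\operatorname{Tr}\bigl((g^{-1}dg)^{2n-1}\bigr),\qquad \kappa_n=\frac{((n-1)!)^2}{(2n-1)!}.$$
Van Est's map of complexes $\Phi$ sends a locally $K$-analytic group cochain $f$ to
$$\Phi f(X_1,\dots,X_q)=\sum_{\pi\in\mathfrak S_q}\operatorname{sgn}(\pi)\,\frac{\partial^q}{\partial e_1\cdots\partial e_q}\Big|_{e=0}f(1+e_1X_{\pi(1)},\dots,1+e_qX_{\pi(q)}).$$
Thus $\Phi(f_1\otimes\dots\otimes f_q)=df_1(1)\wedge\dots\wedge df_q(1)$. This is the formula by which [HK, §5] defines the Lazard isomorphism for $GL_N(R)$.

The regulator $b_p$ is evaluation of the class $b_p\in H^{2n-1}_{\rm la}(GL_N(R),K)$ with $\Phi(b_p)=[p_n]$. Proposition 2 proves directly that this class exists and is unique.

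## 3. Simplices of size $p$

In §§3–4, $A$ is a commutative, $p$-torsion-free, $p$-adically complete ring. Put
$$A_q=A[[y_0,\dots,y_q]]/(y_0+\dots+y_q-p)=A[[y_1,\dots,y_q]].$$
This is a simplicial ring: a monotone map $\phi:[r]\to[q]$ acts by $y_i\mapsto\sum_{\phi(j)=i}y_j$. The barycentric coordinates are $x_i=y_i/p$.

A *form on $\Delta^q$* is an element of $A_q[1/p]\otimes\bigwedge(dy_1,\dots,dy_q)$. It is *integral* if its coefficients lie in $A_q$. We integrate termwise by the usual formula
$$\int_{\Delta^q}y^\alpha\,dy_1\cdots dy_q=\alpha!\,\frac{p^{|\alpha|+q}}{(|\alpha|+q)!}\ \in\ \alpha!\,\mathbb Z_p. \tag{3}$$
These numbers tend to $0$ as $|\alpha|\to\infty$. So integration of integral forms takes values in $A$ and is $(p,y)$-adically continuous.

A form on a simplicial set is a family of forms on its simplices, compatible with the simplicial operators. It can be integrated over chains, and over completed chains if its denominators are bounded. Stokes' formula holds, and so does Fubini's formula for the shuffle product of chains. Both are classical for polynomial forms and extend by continuity.

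For $g_0,\dots,g_q\in1+pM_N(A)$, write $g_i=1+pZ_i$ and put
$$\nu=\sum x_ig_i=1+\sum y_iZ_i\in GL_N(A_q).$$
The form $\nu^{-1}d\nu$ is unchanged when all $g_i$ are multiplied on the left by the same element. So we get a cochain on $1+pM_N(A)$, natural in $A$:
$$f_n(g_0,\dots,g_{2n-1})=\kappa_n\int_{\Delta^{2n-1}}\operatorname{Tr}\bigl((\nu^{-1}d\nu)^{2n-1}\bigr)\in A[1/p].$$
For $N=n=1$ this gives $f_1(1,u)=\log u$.

**Proposition 2.** *There is a unique class $b_p\in H^{2n-1}_{\rm la}(GL_N(R),K)$ with $\Phi(b_p)=[p_n]$. Its restriction to $\Gamma=1+pM_N(R)$ is represented by $f_n$.*

*Proof.* For $\eta\in\bigwedge^q\mathfrak g^\vee$, define a cochain on $\Gamma$ by $T\eta=\int_{\Delta^q}\nu^*\eta$. By (3) it is a convergent power series in the entries of the $Z_i$. By Stokes, $T$ is a map of complexes, and $Tp_n=f_n$.

On the simplex $(a_1,\dots,a_q)$ with $a_i=1+e_iX_i$, we have
$$\nu^{-1}d\nu=\sum_i e_iX_i\,d(x_i+\dots+x_q)+O(e^2).$$
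Hence $T\eta=e_1\cdots e_q\,\eta(X_1,\dots,X_q)/q!+O(e^{q+1})$, and so $\Phi T=\mathrm{id}$.

*Existence.* The cocycle $f_n$ is invariant under conjugation by $GL_N(R)$. Transfer from an open subgroup preserves local analyticity. So the transfer of $[f_n]$ to $GL_N(R)$, divided by the index of $\Gamma$, restricts to $[f_n]$ and maps to $[p_n]$.

*Uniqueness.* Let $\mathcal G$ be the complex of germs at $1$ of analytic cochains. By transfer, $H^*_{\rm la}(GL_N(R),K)$ injects into $H^*(\mathcal G)$. The map $\Phi:H^*(\mathcal G)\to H^*(\mathfrak g,K)$ is onto, because $\Phi T=\mathrm{id}$. It remains to see that these two spaces have the same finite dimension.

Use van Est's double complex [vE]. It consists of germs of analytic differential forms $\eta(g_0,\dots,g_q;g)$ in the variable $g$, with parameters $g_i$, invariant under simultaneous left translation.

- Normalize $g_0=1$. By the Poincaré lemma for convergent power series, the de Rham direction resolves $\mathcal G$.
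- Normalize $g=1$. The cochain direction resolves $\bigwedge^*\mathfrak g^\vee$, with contracting homotopy given by inserting $1$ as first argument.

So $H^*(\mathcal G)\cong H^*(\mathfrak g,K)$. ∎

## 4. Chern–Weil theory for $GL(A/p)$

Define simplicial sets $E$ and $X$ by
$$E_q=GL(A_q)^{q+1},\qquad X_q=GL(A_q)\backslash E_q=B_qGL(A_q),$$
where $\phi$ acts by $(h_i)_i\mapsto(\phi^*h_{\phi(j)})_j$. The constant matrices give a subset $BGL(A)\subset X$. Setting all $y_i=0$ gives a map $X\to BGL(A/p)$.

More generally, let $I\subset A$ be a closed ideal. Put $I_q=I[[y_1,\dots,y_q]]$, and define $X^I\subset X$ using the subrings $A+I_q$ of $A_q$. Taking constant terms gives a map $X^I\to BGL(A/pI)$. Note that $X^A=X$.

**Lemma 3.** *The map $X^I\to BGL(A/pI)$ is a surjective weak equivalence. The same holds with $GL$ replaced by $GL_N$ or by a block upper triangular subgroup of $GL_N$.*

*Proof.* The simplicial abelian group $P_q=I[[y_0,\dots,y_q]]$ resolves $I$, with contracting homotopy $f\mapsto f(y_1,\dots,y_{q+1})$. Multiplication by $\sum y_i-p$ is an injective endomorphism of $P_\bullet$ that induces $-p$ on $I$. Since $I$ is $p$-adically complete, its cokernel is $I_\bullet$. So $I_\bullet$ resolves $I/pI$, and
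$$J_\bullet=\ker(I_\bullet\to I/pI)=\ker(A+I_\bullet\to A/pI)$$
is contractible.

Now $J_q$ is an ideal of $A_q$ contained in $(p,y)$, so $1+J_q$ is a group. Hence $GL(A+I_\bullet)\to GL(A/pI)$ is onto, and as a simplicial set its kernel is a direct sum of copies of $J_\bullet$. This map is therefore a weak equivalence, and so is the induced map on the diagonals of the nerves. The same argument applies to the other groups. ∎

On a simplex $(h_0,\dots,h_q)$ of $E$, define a connection and its curvature by
$$\omega=\sum_i x_i\,h_i\,d(h_i^{-1}),\qquad F=d\omega+\omega^2 .$$
These are matrices of forms on $E$, and $p\omega$ and $p^2F$ are integral. Left multiplication by $g\in GL(A_q)$ changes $\omega$ to $g\omega g^{-1}+g\,d(g^{-1})$, and $F$ to $gFg^{-1}$. So $\operatorname{Tr}F^n$ is a form on $X$. It is closed, because on $E$ we have the formal Chern–Simons identity [CS]
$$\operatorname{Tr}F^n=d\,\mathrm{cs}(\omega),\qquad \mathrm{cs}(\omega)=n\int_0^1\operatorname{Tr}\bigl(\omega\,(\tau\,d\omega+\tau^2\omega^2)^{n-1}\bigr)\,d\tau .$$
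Since $\int_0^1(\tau-\tau^2)^{n-1}d\tau=\kappa_n$,
$$F=0\quad\Longrightarrow\quad \mathrm{cs}(\omega)=(-1)^{n-1}n\,\kappa_n\operatorname{Tr}\omega^{2n-1}. \tag{4}$$

By Lemma 3, the cocycle $\int\operatorname{Tr}F^n$ on $X$ defines a class
$$S_n\in H^{2n}\bigl(GL(A/p),\,p^{-2n}A\bigr),$$
natural in $A$. The coefficients are complete, so it gives a $\mathbb Z_p$-linear map $S_n:\widehat H_{2n}(GL(A/p))\to p^{-2n}A$.

The next lemma is the main step.

**Lemma 4.** *Let $I\subset A$ be a closed ideal and $z\in C_{2n-1}(1+pM_N(A))$ a cycle. Let $w\in\widehat C_{2n}(GL(A/pI))$ have as its boundary the image of $z$. Then the image $\bar w$ of $w$ in $\widehat C_{2n}(GL(A/p))$ is a cycle, and*
$$-S_n(\bar w)\equiv(-1)^{n-1}n\,f_n(z)\pmod{p^{-2n}\,\overline{I^n}},$$
*where $\overline{I^n}$ is the closure of $I^n$ in $A$.*

*Proof.* The simplices of $z$ become degenerate modulo $p$, so $\bar w$ is a cycle. We fill $z$ inside $X$ in two ways.

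*First filling.* By Lemma 3, the kernel of the surjection $C_*(X^I)\to C_*(GL(A/pI))$ is an acyclic complex of free abelian groups. By (1) it stays acyclic after completion. So $w$ lifts to a chain $\tilde w\in\widehat C_{2n}(X^I)$ with $\partial\tilde w=z$.

On $X^I$, all power series coefficients of $d(h_i^{-1})$ lie in $I$. Hence those of $p^2F$ lie in $I$, and
$$\int_{\tilde w}\operatorname{Tr}F^n\in p^{-2n}\,\overline{I^n}.$$

*Second filling.* Let $E'\subset E$ consist of the tuples with all $h_i$ in $\ker(GL(A_q)\to GL(A/p))$. It is the diagonal of a levelwise contractible bisimplicial set, so it is contractible. The inclusion of $B(1+pM_N(A))$ in $X$ lifts to $E'$ by the simplicial map
$$(g_0,\dots,g_q)\longmapsto(\nu^{-1}g_0,\dots,\nu^{-1}g_q).$$
This map pulls $\omega$ back to the flat connection $\nu^{-1}d\nu$. Let $z'$ be the image of $z$, and choose $v\in C_{2n}(E')$ with $\partial v=z'$. By Stokes and (4),
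$$\int_v\operatorname{Tr}F^n=\int_{z'}\mathrm{cs}(\omega)=(-1)^{n-1}n\,f_n(z).$$

The image of $v$ in $X$ has boundary $z$, and it maps to $0$ in $C_{2n}(GL(A/p))$. So $\tilde w-v$ is a cycle of $X$ lifting $\bar w$. Therefore $S_n(\bar w)=\int_{\tilde w}\operatorname{Tr}F^n-\int_v\operatorname{Tr}F^n$. ∎

**Lemma 5.**

(a) *On a block upper triangular subgroup of $GL_N(A/p)$, the class $S_n$ is the sum of the classes $S_n$ of the diagonal blocks.*

(b) *Let $\mathrm{Fr}$ be the $p$-th power map of $A/p$. Then $S_n\circ\mathrm{Fr}=p^nS_n$ on $\widehat H_{2n}(GL(A/p))$.*

(c) *For $\beta\in\widehat H_2((A/p)^\times)$, the Pontryagin power satisfies $S_n(\beta^{*n})=n!\,S_1(\beta)^n$.*

*Proof.* (a) By Lemma 3 we may compute with block triangular $h_i$. Then $F$ is block triangular, and its diagonal blocks are the curvatures of the diagonal blocks.

(b) Fix $N$. The $p$-th power sum is an integer polynomial in the elementary symmetric functions. So there are representations $\rho_\pm$ of $GL_N$ over $\mathbb Z$, each a sum of tensor products of exterior powers, with
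$$\operatorname{Tr}\rho_+(g)-\operatorname{Tr}\rho_-(g)=\operatorname{Tr}g^p .$$
Let $\rho'_\pm$ be their derivatives. Substituting $g=\exp Y$ formally and taking terms of degree $n$ gives the polynomial identity
$$\operatorname{Tr}\rho'_+(Y)^n-\operatorname{Tr}\rho'_-(Y)^n=p^n\operatorname{Tr}Y^n .$$
Applying $\rho_\pm$ to the $h_i$ replaces $\omega$ by $\rho'_\pm(\omega)$ and $F$ by $\rho'_\pm(F)$. The entries of $F$ commute, so we may put $Y=F$. This gives $\rho_+^*S_n-\rho_-^*S_n=p^nS_n$ on $GL_N(A/p)$.

Over $\mathbb F_p$, the representations $\rho_+$ and $\rho_-\oplus\mathrm{Fr}$ have the same formal character. By (C), they are conjugate to block triangular representations with the same diagonal blocks, up to order. Conjugation acts trivially on cohomology, so (a) gives $\rho_+^*S_n=\rho_-^*S_n+\mathrm{Fr}^*S_n$.

Thus $\mathrm{Fr}^*S_n=p^nS_n$ on each $GL_N(A/p)$. This proves the claim modulo $p^m$ for every $m$.

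(c) For $N=1$, the space $X$ is a simplicial abelian group. Multiplication $X^n\to X$ pulls $F$ back to $F_1+\dots+F_n$. Lift $\beta$ to a cycle $\tilde\beta$ of $X$. By Fubini, the integral of $(F_1+\dots+F_n)^n$ over $\tilde\beta\times\dots\times\tilde\beta$ is $n!\,(\int_{\tilde\beta}F)^n$. ∎

## 5. Comparison on roots of unity

Let $\mu\subset\mathcal O^\times$ be the group of $p$-power roots of unity, and embed $\mu^N$ diagonally in $GL(\mathcal O)$.

**Lemma 6.**

(a) $\widehat H_{2n-1}(GL(\mathcal O))=0$.

(b) *The images of the groups $\widehat H_{2n}(\mu^N)$ span $\widehat H_{2n}(GL(\mathcal O))/p$.*

(c) $\widehat H_{2n}(\mu)\cong\mathbb Z_p$.

*Proof.* By (B) and passage to the limit, the kernel and cokernel of $K_i(\mathcal O)\to K_i(\bar K)$ are prime-to-$p$ torsion for $i\ge2$. By Serre's version of Whitehead's theorem, the map of simply connected spaces $BSL(\mathcal O)^+\to BSL(\bar K)^+$ is an isomorphism on mod $p$ homology. We also have $\bar K^\times\cong\mathcal O^\times\times\mathbb Q$, and $BGL^+\simeq BSL^+\times BGL_1$ for both rings. So $GL(\mathcal O)\to GL(\bar K)$ is an isomorphism on mod $p$ homology.

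Choose a field isomorphism $\bar K\cong\mathbb C$. By (A), $H_*(GL(\mathcal O),\mathbb F_p)\cong H_*(BU,\mathbb F_p)$. The map $B\mu\to BS^1$ is also an isomorphism on mod $p$ homology, because its homotopy fibre is $B\mathbb Z[1/p]$.

So $GL(\mathcal O)$ and $\mu^N$ have no mod $p$ homology in odd degrees. By (1), both have $\widehat H_{2n-1}=0$, which gives (a). It follows that both have $\widehat H_{2n}/p=H_{2n}(\,\cdot\,,\mathbb F_p)$. Then (b) is the splitting principle: the homology of $BU$ comes from the diagonal tori. For (c), apply (1) to the cone of $C_*(\mu)\to C_*(BS^1)$. ∎

Now take $A=A_{\max}$. Since $\xi\in pA$, there is a $G_K$-equivariant ring homomorphism
$$\iota:\mathcal O\subset A_{\inf}/\xi\longrightarrow A/p .$$
It satisfies $\varphi\circ\iota=\mathrm{Fr}\circ\iota$, because $\varphi(a)\equiv a^p \bmod p$ for $a\in A_{\inf}$.

**Proposition 7.** *On $\widehat H_{2n}(GL(\mathcal O))$ we have $S_n\circ\iota=s_n^{\rm geo}$.*

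*Proof.* Both sides are $\mathbb Z_p$-linear maps to $p^{-2n}A$, which is torsion-free and $p$-adically separated. By Lemma 6(b) it suffices to compare them on each $\mu^N$. There both are sums over the $N$ coordinates, by Lemma 5(a) and the definition of $s_n$. So we may take $N=1$. By Lemma 6(c), it then suffices to find one class on which they take the same nonzero value.

Let $u_m=[\varepsilon^{1/p^m}]\in A_{\inf}^\times$, and let $U$ be the group that these elements generate. Write $\langle u\rangle$ for the $1$-simplex $(1,u)$. Since $H_1(U)=U$, we can choose $\gamma_m\in C_2(U)$ with $\partial\gamma_m=\langle u_m\rangle-p\langle u_{m+1}\rangle$. Put
$$\gamma=\sum_{m\ge0}p^m\gamma_m\in\widehat C_2(U),\qquad \beta=\theta(\gamma)\in\widehat C_2(\mu).$$
Then $\partial\gamma=\langle u_0\rangle$. As $\theta(u_0)=1$, the chain $\beta$ is a cycle and $u_0\in1+pA$.

Lemma 4, with $n=1$, $I=0$ and $w=\gamma$, gives
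$$S_1(\iota\beta)=-\log u_0=-t .$$

Modulo $p^m$, the map $c_1^{\rm geo}$ is given by the cocycle $\lambda\circ\partial$, where $\lambda:C_1(\mu)\to\bar K^\times$ sends $\langle u\rangle$ to a $p^m$-th root of $u$. The truncation $\sum_{k<m}p^k\theta(\gamma_k)$ of $\beta$ has boundary $-p^m\langle\zeta_{p^m}\rangle$, and $\lambda$ sends this to $\zeta_{p^m}^{-1}$. Hence
$$c_1^{\rm geo}(\beta)=-t .$$

By Lemma 5(c), $S_n(\iota\beta^{*n})=n!\,(-t)^n$. Multiplication $\mu^n\to\mu$ pulls $c_1$ back to the sum of the classes $c_1$ of the factors. So $(c_1^n)^{\rm geo}(\beta^{*n})=n!\,(-t)^n$ as well, and this value is nonzero. ∎

## 6. Proof of the theorem

The group $\Gamma=1+pM_N(R)$ has finite index in $GL_N(R)$. By transfer, every homology class of $GL_N(R)$ has a nonzero multiple coming from $\Gamma$. So it suffices to treat a cycle $z\in C_{2n-1}(\Gamma)$. By Proposition 2, $b_p(z)=f_n(z)$.

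By Lemma 6(a), choose $w\in\widehat C_{2n}(GL(\mathcal O))$ with $\partial w=z$. Since $\iota z=0$, the chain $\iota w$ is a cycle. Put
$$\Pi=-S_n(\iota w)\in A_{\max}[1/p].$$

**Frobenius.** By naturality of $S_n$ and Lemma 5(b),
$$\varphi\Pi=-S_n(\mathrm{Fr}\,\iota w)=p^n\Pi .$$

**Filtration.** Let $A'=R\otimes_{\mathbb Z_p}A_{\max}$, and let $I$ be the kernel of the map $A'\to\mathcal O_{\mathbb C_p}$, $a\otimes u\mapsto a\,\theta(u)$. The ring $A'$ is complete and torsion-free, and $I$ is closed. Since $\xi/p\in I$, we have a ring homomorphism
$$\iota':\mathcal O\subset A_{\inf}/\xi\longrightarrow A'/pI ,$$
whose reduction modulo $p$ is induced by $\iota$.

If $a\in R$ and $\tilde a\in A_{\inf}$ lifts $a$, then $a\otimes1-1\otimes\tilde a\in I$. Hence $\iota'(pa)=pa\otimes1$ in $A'/pI$. So on $\Gamma$, the map $\iota'$ agrees with the map induced by the inclusion $R\subset A'$.

We can therefore apply Lemma 4 to the ring $A'$, the cycle $z$ and the chain $\iota'w$. The multiplication map $A'\to B_{\rm dR}^+/\mathrm{Fil}^n$ is continuous and kills $I^n$, so it kills $\overline{I^n}$. We obtain
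$$\Pi\equiv(-1)^{n-1}n\,b_p(z)\pmod{\mathrm{Fil}^n}.$$

**Galois action.** For $\sigma\in G_K$, the chain $w-\sigma w$ is a cycle. By naturality of $S_n$ and Proposition 7,
$$\sigma\Pi-\Pi=S_n\bigl(\iota(w-\sigma w)\bigr)=s_n^{\rm geo}(w-\sigma w).$$

By (2), the left side represents $(-1)^{n-1}n\,\exp_{\rm BK}(b_p(z))$. By Lemma 1, the right side represents $(-1)^{n-1}n\,r_p(z)$. Hence $r_p(z)=\exp_{\rm BK}(b_p(z))$.

Composing with the Hurewicz map $K_{2n-1}(R)\to\varinjlim_N H_{2n-1}(GL_N(R),\mathbb Z)$ gives the statement on $K$-theory. ∎
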